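\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{qone}{Question 1}
\newtheorem*{qtwo}{Question 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cro}{\operatorname{cr}}

\title{Chains of taut smoothings and a Bruhat order for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

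\begin{document}

\begin{abstract}
We prove that on a compact orientable surface of negative Euler characteristic, every homotopy class obtained by smoothing any number of crossings of a taut 1-manifold can also be obtained by smoothing one crossing at a time and staying taut at every step. Smoothing therefore defines a partial order that is graded by self-intersection number. We deduce that taut smoothings account, up to taking multiples and a bounded error, for every inequality between lengths of multicurves that holds in all Riemannian metrics. On non-orientable surfaces we show that every non-simple primitive taut curve or arc has a taut smoothing, answering a question of Arenas and Neumann-Coto, but that some taut multicurves have none.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected surface with $\chi(\Sigma)<0$. A collection of curves and arcs on $\Sigma$ is \emph{taut} if no homotopy fixing the endpoints lowers its number of crossings. Each crossing can be \emph{smoothed} in two ways, by cutting the two strands and reconnecting the four ends without a crossing. Smoothing never increases length, and so it is the basic source of inequalities between lengths of geodesics. Its effect on intersection numbers is harder to control, because after one crossing is smoothed many others may become removable.

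Arenas and Neumann-Coto~\cite{ANC24} call a smoothing \emph{taut} if its result is taut. They ask whether a taut 1-manifold with crossings always has one. On orientable surfaces they prove this for arcs, for primitive 1-manifolds with two intersecting components, and for a large family of curves. They set aside the smoothing of several crossings at once as a separate problem. That problem is the subject of this paper.

\begin{qone}
Suppose that a homotopy class is obtained by smoothing some set of crossings of a taut 1-manifold. Can it be reached using taut smoothings alone?
\end{qone}

This asks for much more than the existence of a taut smoothing. A 1-manifold with $k$ crossings has $3^k$ partial smoothings, and it may have very few taut ones. The question is whether these few lead to everything else. Our main theorem says that they do. Contractible closed components are disregarded when homotopy classes are compared.

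\begin{thmA}[Theorem~\ref{thm:chain}]
Let $\Sigma$ be orientable, let $\alpha$ be a taut 1-manifold on $\Sigma$, and let $\beta$ be the result of smoothing any set of crossings of $\alpha$. Then there are taut 1-manifolds
\[
\alpha=\alpha_0,\ \alpha_1,\ \dots,\ \alpha_r,
\]
each obtained by smoothing one crossing of the previous one, with $\alpha_r$ homotopic to $\beta$.
\end{thmA}

The components of $\alpha$ and $\beta$ may be parallel or non-primitive, and $\beta$ need not be taut. The crossings used in the sequence will generally differ from those used to define $\beta$.

For homotopy classes, write $\beta\le\alpha$ if $\beta$ arises by smoothing crossings of a taut representative of $\alpha$. Write $i(\alpha)$ for the number of crossings of such a representative, and $\ell_g(\alpha)$ for the infimal length of $\alpha$ in a Riemannian metric $g$.

\begin{corB}[Corollary~\ref{cor:graded}]
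If $\Sigma$ is orientable, then $\le$ is a partial order graded by $i$: every maximal chain from $\beta$ to $\alpha$ has exactly $i(\alpha)-i(\beta)$ steps. Along such a chain, $\ell_g$ is monotone for every $g$.
\end{corB}

For arcs running across a rectangle this order is the Bruhat order of the symmetric group, and the statement analogous to Theorem~A combines its subword and chain properties. Closed curves make a real difference. The statement is false on the torus~\cite[Section 3]{ANC24}: the simple curves of slopes $(1,0)$ and $(2,5)$ cross five times, and every smoothing of their union is homotopic to a simple curve.

The geometric application concerns the ``absolute inequalities'' of Neumann-Coto~\cite{NC01}.

\begin{qtwo}
For which multicurves $\alpha,\beta$ does $\ell_g(\beta)\le\ell_g(\alpha)$ hold for every Riemannian metric $g$?
\end{qtwo}

We show that all such inequalities come from taut smoothings. Let $n\alpha$ denote $n$ parallel copies of $\alpha$.

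\begin{thmC}[Theorem~\ref{thm:lengths}]
Let $\alpha$ and $\beta$ be multicurves with primitive components on an orientable $\Sigma$. The following are equivalent.
\begin{enumerate}
\item $\ell_g(\beta)\le\ell_g(\alpha)$ for every Riemannian metric $g$.
\item There are integers $N\ge1$ and $C\ge0$ such that, for every $n\ge1$, the multicurve $(nN+C)\alpha$ can be turned into $nN\beta$ by a sequence of taut smoothings, followed by the deletion of some components that have no crossings.
\end{enumerate}
\end{thmC}

Finally, \cite[Question 6.6]{ANC24} asks whether a non-orientable surface can carry a taut curve or arc with no taut smoothing. As curves are assumed there to be primitive, the answer is no. Nevertheless, orientability cannot be dropped from Theorem~A.

\begin{thmD}[Theorem~\ref{thm:nonor}+Proposition~\ref{prop:three}]
On any $\Sigma$, orientable or not, a non-simple taut 1-manifold whose closed components are primitive and pairwise non-homotopic has a taut smoothing. Every non-orientable $\Sigma$ carries a taut union of three simple curves, with three crossings, that has no taut smoothing.
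\end{thmD}

The proof of Theorem~A does not single out a crossing by an extremal property. We suppose that the chain cannot be built, and we construct by induction a positive combination of immersed monogons and bigons whose Gauss--Bonnet formula is incompatible with $\alpha$ being nearly geodesic. The inductive step needs a certain square matrix to be singular. This follows from a count of Betti numbers, and that count is where the torus is excluded.

\subsection{Related works}

In a disc, gradedness belongs to the theory of circular planar electrical networks, where smoothing the medial graph corresponds to deleting or contracting an edge. It is due to Kenyon~\cite{Ken12} and Alman--Lian--Tran~\cite{ALT15}; see also Lam~\cite{Lam18} and Hersh--Kenyon~\cite{HK21}, and see~\cite[Chapter 2]{BB05} for Coxeter groups. In that language, Theorem~A concerns minors of graphs with taut medial graph on a surface.

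On surfaces, the closest result is~\cite{ANC24}, from which we take the use of angles to rule out bigons. Parlier's preprint~\cite{Par23} aims to find a taut smoothing that keeps a closed curve connected by choosing an extremal angle; an example in~\cite[Section 3]{ANC24} shows that this choice can fail. Our smoothings are allowed to change the number of components, and we make no claim about that connected problem.

The idea of carrying smoothings along a homotopy is due to Neumann-Coto~\cite{NC01}. Versions of Lemma~\ref{lem:sets}(1) appear there and in~\cite{CCE19,MGT21}. Mart\'inez-Granado and Thurston~\cite{MGT21,MGT26} study the functions of curves that decrease under smoothing. The first step in the proof of Theorem~C is a fractional packing as in Schrijver's homotopic circulation theorem~\cite{Sch91}, obtained with the metrics of~\cite{NC01}. Treating angles as variables subject to linear inequalities, as we do for Theorem~D, is a familiar device~\cite{Riv94,HS99}.

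\subsection{Structure of the paper}

Section~\ref{sec:prelim} describes how smoothings behave under homotopy. Section~\ref{sec:lenses} introduces the linear form of Gauss--Bonnet that we use and proves Theorem~D. Theorem~A and Corollary~B are proved in Section~\ref{sec:chains}, and Theorem~C in Section~\ref{sec:lengths}. Section~\ref{sec:further} lists some questions.

\section{Preliminaries}\label{sec:prelim}

The surface $\Sigma$ is oriented unless we say otherwise. We fix a complete hyperbolic metric without cusps on its interior. We work with closed curves, and reduce arcs to this case in Remark~\ref{rem:arcs}.

\subsection{Diagrams and smoothings}

A \emph{diagram} $D$ is a closed 1-manifold, possibly empty, immersed in general position in the interior of a surface. It has $\cro(D)$ crossings, and its complementary regions are its \emph{faces}. Its \emph{class} $[D]$ is the multiset of unoriented free homotopy classes of its non-contractible components. Classes are also called \emph{multicurves}. We let $i(\beta)$ be the least number of crossings of a diagram of class $\beta$, so $D$ is taut when $\cro(D)=i([D])$. Contractible components without crossings are ignored.

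A \emph{smoothing} $\sigma$ is a crossing together with one of the two ways of resolving it, and $\bar\sigma$ is the other way. Of the four corners at the crossing, $\sigma$ \emph{rounds} two opposite ones and \emph{opens} the other two into each other. If $Q$ is a set of smoothings at distinct crossings, the resulting diagram $D_Q$ is a \emph{resolution} of $D$.

A \emph{monogon, bigon} or \emph{triangle face} is a disc face with one, two or three corners, at distinct crossings. A diagram with a monogon or bigon face is not taut. A \emph{triangle move} pushes a side of a triangle face across the opposite vertex. It identifies the smoothings of the two diagrams, and corresponding single smoothings give the same class. Diagrams are \emph{equivalent} if they are related by triangle moves and isotopies.

We use two known results. The second is Steinitz's lemma; see~\cite[Section 6]{CIM98} or~\cite[Section 1]{HS94}.

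\begin{proposition}[de Graaf--Schrijver~\cite{dGS97}]\label{prop:dgs}
On any surface, a diagram that is not taut is equivalent to one with a monogon or bigon face.
\end{proposition}

\begin{proposition}\label{prop:steinitz}
Suppose that a connected diagram meets an embedded disc so that, within the disc, some strand crosses itself or two strands cross twice. Then the disc contains either a monogon face, or an embedded bigon with convex corners that can be turned into a face by triangle moves at triangles inside it.
\end{proposition}

\subsection{Nearly geodesic configurations}

\begin{lemma}\label{lem:flow}
On any $\Sigma$, orientable or not, a taut diagram is equivalent to diagrams arbitrarily $C^2$-close to the geodesic representatives of its components. Here a power $c^m$ is represented by the geodesic $c$ traversed $m$ times.
\end{lemma}

\begin{proof}
A component has no contractible subloop, since such a loop could be cut out. So it lifts, or its square lifts if it is one-sided, to an embedded essential curve in an annular cover. By Grayson's theorem~\cite{Gra89}, the curve shortening flow of this lift exists for all time and its curvature tends to zero. It therefore converges to the core geodesic.

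Run the flow on all components at once. By~\cite{Ang91} the number of intersections does not increase, and it drops whenever there is a tangency. As the diagram is taut, no tangency occurs. After a small perturbation, the flow up to any finite time consists of isotopies and triangle moves.
\end{proof}

A diagram close to its geodesics has two kinds of crossings. The \emph{transverse} crossings correspond bijectively to the transverse intersections of the parametrised geodesics. Their number $t(\beta)$ depends only on the class $\beta$, and their angles are bounded away from $0$ and $\pi$. The remaining, \emph{flat}, crossings are the crossings of the closed braids that the powers of each primitive curve $c$ form in the annular cover of $c$.

We draw braids horizontally. A crossing between the $j$th and $(j+1)$st positions has \emph{level} $j$, and its two smoothings are \emph{horizontal} and \emph{vertical}. In an annulus $c^m$ needs $m-1$ crossings, and different components can be drawn in disjoint subannuli. So in a taut nearly geodesic diagram, a component $c^m$ has one flat self-crossing at each of its $m-1$ levels, and there are no other flat crossings. If $\beta$ has components $c_j^{m_j}$, with each $c_j$ primitive, we recover the standard formula
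\begin{equation}\label{eq:i}
i(\beta)=t(\beta)+\sum_j(m_j-1).
\end{equation}
In particular, replacing $c^{a+b}$ by $c^a\cup c^b$, with $a,b\ge1$, lowers $i$ by exactly one.

\begin{lemma}\label{lem:single}
For a taut diagram $D$, the set of classes $[D_\sigma]$ of its single smoothings depends only on $[D]$. The same holds on a non-orientable $\Sigma$ if the components are primitive and pairwise non-homotopic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flow} we may take $D$ nearly geodesic. The class of a smoothing at a transverse crossing is determined by the geodesics. The smoothings of $c^m$ at level $j$ replace it by $c^j\cup c^{m-j}$ or by $c^{|m-2j|}$. In the non-orientable case the hypothesis leaves no flat crossings.
\end{proof}

\begin{remark}\label{rem:arcs}
Let $\alpha$ be a 1-manifold with arcs, whose endpoints are distinct and fixed. Attach a band joining the two ends of each arc, orientably if $\Sigma$ is orientable, to get a surface $\Sigma^+$. Any 1-manifold $D$ with these endpoints closes up along the bands to a diagram $D^+$.

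The group $\pi_1\Sigma^+$ is the free product of $\pi_1\Sigma$ and a free group with one generator per band, and each of these generators occurs exactly once in $D^+$. By the normal form for conjugacy classes in a free product, $[D^+]$ determines the class of $D$ relative to its endpoints. A taut nearly geodesic representative of $[D^+]$ meets the geodesic co-core of each band once, so cutting it gives a representative of the class of $D$. Hence $D$ is taut if and only if $D^+$ is. Also, the closed-up arcs of $\alpha$ are primitive and not homotopic to other components. It therefore suffices to prove Theorems~A and~D for diagrams.
\end{remark}

\subsection{Resolutions in a given class}

\begin{definition}
Fix a multicurve $\beta$. A \emph{$\beta$-set} of $D$ is a set $Q$ of smoothings such that $D_Q$ is taut and has class $\beta$. All $\beta$-sets have $\cro(D)-i(\beta)$ elements. Let $S(D)$ be their union, regarded as a graph in which two distinct smoothings are \emph{adjacent} if some $\beta$-set contains both.

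We say that $D$ is \emph{stuck over $\beta$} if it has a non-empty $\beta$-set, and $D_{Q\setminus\{\rho\}}$ fails to be taut for every $\beta$-set $Q$ and every $\rho\in Q$.
\end{definition}

Theorem~A will follow once we show that a taut diagram is never stuck. Given a triangle move, call a smoothing at a vertex of the triangle \emph{good} if it opens the corner of the triangle, and \emph{bad} if it rounds that corner. A good smoothing gives isotopic diagrams before and after the move. A bad smoothing creates a bigon face.

\begin{lemma}\label{lem:sets}
The following hold on any surface.
\begin{enumerate}
\item If some resolution of $D$ has class $\beta$, then $D$ has a $\beta$-set.
\item A triangle move preserves the existence of a $\beta$-set, the property of being stuck, and the connectedness of $S(D)$. It preserves membership in $S(D)$ of every smoothing that is not bad.
\item Suppose that $D$ has a $\beta$-set. Then $S(D)$ contains both smoothings at the vertex of any monogon face, and the two smoothings that open the corners of any bigon face.
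\item If $D$ is not taut and has a $\beta$-set with at least two elements, then $S(D)$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D'$ be obtained from $D$ by a triangle move. Record a resolution at the three vertices by a word in the letters $x$ (not smoothed), $g$ (good) and $b$ (bad). The permutations of $bxx$ and $bbx$ create a bigon or monogon face. The other words are the permutations of
\[
xxx,\qquad gxx,\qquad ggx,\ bgx,\qquad ggg,\ bgg,\ bbg,\ bbb.
\]
They realise all $15$ pairings of the six ends, each with the least possible number of crossings. There are only two kinds of coincidence. The words $bgx$ and $bxg$ give the same pairing, and likewise for the other two positions of $b$. The words $bbg$, $bgb$, $gbb$ and $bbb$ all give the same pairing.

It follows that for each $Q$ there is a $Q'$, agreeing with $Q$ away from the triangle, such that $[D'_{Q'}]=[D_Q]$ and $|Q'|\ge|Q|$. If $D_Q$ is taut, then $D'_{Q'}$ is isotopic to it or differs from it by the triangle move.

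(1) Take a resolution $E$ of class $\beta$ with the fewest crossings. If $E$ is not taut, it is equivalent to a diagram with a monogon or bigon face. Opening the corners of this face gives a proper resolution in the same class. By the previous paragraph $E$ also has one, a contradiction.

(2) The existence of a $\beta$-set is preserved by the above. A diagram with a non-empty $\beta$-set fails to be stuck exactly when some taut resolution has a taut smoothing of class $\beta$, and this is preserved too. If $\sigma$ is not bad, then $D_\sigma$ and $D'_\sigma$ are equivalent, which gives the last assertion.

The graph $S(D)$ is connected exactly when any two $\beta$-sets are joined by a sequence in which consecutive sets intersect. Define the \emph{type} of a $\beta$-set to be its part away from the triangle together with its pairing of the six ends. The same types occur for $D$ and $D'$, and the list of coincidences shows that distinct sets of the same type intersect. Suppose that two $\beta$-sets of $D$ share a smoothing $\sigma$. If $\sigma$ is not bad, both types have representatives in $D'$ containing $\sigma$. If $\sigma$ is bad, say at the first vertex, then both types have representatives among $bgx$, $bgg$ and $bgb$. These share a good smoothing, and we are in the previous case. So connectedness is preserved.

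(3) and (4). At the vertex of a monogon face, every $\beta$-set contains one of the two smoothings, and it may be exchanged for the other. Now let $q$ and $r$ open the corners of a bigon face. The part of a $\beta$-set at these two crossings is one of
\[
\{q\},\ \{r\};\qquad \{q,r\};\qquad \{q,\bar r\},\ \{\bar q,\bar r\},\ \{\bar q,r\},
\]
and choices in the same group are interchangeable. This proves (3). If $\beta$-sets have at least two elements, it also shows that each one is joined through intersecting sets to one containing $q$, or to one containing a fixed smoothing of the monogon. Then (4) follows from (2) and Proposition~\ref{prop:dgs}.
\end{proof}

\section{Tracking bigons and deforming angles}\label{sec:lenses}

For a smoothing $\sigma$, let $\varphi(\sigma)$ be the angle of either corner that $\sigma$ opens. Then $\varphi(\sigma)+\varphi(\bar\sigma)=\pi$. A path following an arc created by $\sigma$ turns through the angle $\varphi(\sigma)$.

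\subsection{Lenses}

\begin{definition}
A \emph{lens} $P$ of $D$ consists of a resolution $D_R$ and an orientation-preserving immersion of a closed disc whose boundary runs along $D_R$. The boundary has one or two corners, called \emph{tips}, and each tip fills a single corner at a crossing of $D_R$.

The \emph{vector} $v(P)$ has one coordinate for each smoothing of $D$. It is the sum of the following terms, where the $e_\sigma$ are the basis vectors:
\begin{itemize}
\item $e_q+e_r$ if there are two tips, opened by $q$ and $r$;
\item $2e_q+e_{\bar q}$ if there is one tip, opened by $q$;
\item for each passage of $\partial P$ along an arc created by some $\rho\in R$, the term $-e_\rho$ if $\partial P$ turns left there, and $+e_\rho$ if it turns right.
\end{itemize}
For a set $S$ of smoothings, $P$ is an \emph{$S$-lens} if $S$ contains $R$ and the two smoothings $q,r$ (or $q,\bar q$). We extend $v$ and $\partial$ linearly to combinations of lenses.
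\end{definition}

By construction, $2\pi-v(P)\cdot\varphi$ is the total angle through which $\partial P$ turns at crossings of $D$. Apply Gauss--Bonnet and shrink the neighbourhoods in which the smoothings are made. Since the metric has negative curvature, we get
\begin{equation}\label{eq:GB}
v(P)\cdot\varphi\ \le\ \int_{\partial P}|\kappa|\,ds,
\end{equation}
where $\kappa$ is the geodesic curvature along the edges of $D$.

We also need to know how the left-hand side varies with the angles. Call a function $y$ on the smoothings \emph{odd} if $y(\bar\sigma)=-y(\sigma)$. Orient the components of $D$. At each crossing $p$, order the two strands so that their tangent vectors form a positive basis, and let $o_p$ be the smoothing that respects the orientations. For a real 1-cycle $z$ in the graph $D$, let $n_p(z)$ be the net flow of $z$ into $p$ along the first strand. For a closed path this counts, with signs, the changes from the first strand to the second. Put
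\[
y(z)=-\sum_p n_p(z)\,y(o_p).
\]

\begin{lemma}\label{lem:linear}
Let $y$ be odd. For a lens $P$ we have $v(P)\cdot y=y(\partial P)$. For a disc face $F$, the number $y(\partial F)$ is the sum, over the corners of $F$, of the value of $y$ on the smoothing that opens the corner.
\end{lemma}

\begin{proof}
A change from the first strand to the second is either a left turn along $o_p$ or a right turn along $\bar o_p$. For the opposite change, left and right are interchanged. So a left turn along $\rho$ always contributes $-y(\rho)$, and a right turn contributes $y(\rho)$. A convex corner opened by $q$ is a left turn along $\bar q$, and contributes $y(q)=2y(q)+y(\bar q)$.
\end{proof}

The next lemma starts our induction.

\begin{lemma}\label{lem:base}
Suppose that $D$ is not taut and has a $\beta$-set with one element. Then $D$ has an $S(D)$-lens whose vector is positive on every element of $S(D)$.
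\end{lemma}

\begin{proof}
Here $S(D)$ is the set of all $\sigma$ with $[D_\sigma]=\beta$, so it is unchanged by triangle moves. None of its elements is bad for any such move, because they all give taut diagrams. Pass to an equivalent diagram with a monogon or bigon face. By the proof of Lemma~\ref{lem:sets}(3), $S(D)$ is exactly $\{q,\bar q\}$ in the first case and exactly $\{q,r\}$ in the second. In this diagram the face is the required lens, with $R=\emptyset$.

It remains to carry such a lens $f\colon B\to\Sigma$ across a triangle move. Identify the support of the move with a round disc $U$ that the diagram meets in three straight chords. Let $W$ be a component of $f^{-1}(U)$, with the flat metric pulled back from $U$. It is compact and locally convex, so shortest paths in $W$ map to straight segments. Hence $W$ embeds as a convex set, cut out of $U$ by some of the chords.

Suppose that all three chords contribute sides. The set $W$ is not the triangle, since a lens has at most two tips. So it is a region adjacent to the triangle along an edge. But the two corners of such a region are opened by bad smoothings, which is impossible. Thus at most two chords bound $W$. After the move, replace $W$ by the region cut out by the same strands. This is a disc with the same trace on $\partial U$ and the same corner, if any. Doing this for every $W$ gives the new lens.
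\end{proof}

\subsection{Taut smoothings without orientability}

In this subsection $\Sigma$ may be non-orientable. The proof below is a simple form of the dimension count used in Section~\ref{sec:chains}.

\begin{theorem}\label{thm:nonor}
A non-simple taut diagram $\alpha$ with primitive, pairwise non-homotopic components has a taut smoothing.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:single} we may choose the taut representative. Take the geodesics, and remove multiple points by a $C^2$-small perturbation that keeps the arcs geodesic in a fixed ball about each such point. The result has only transverse crossings, so it is taut. Each disc face is either a geodesic polygon, or has area bounded below and sides of very small total curvature. By Gauss--Bonnet,
\begin{equation}\label{eq:face}
\text{the exterior angles of each disc face add up to more than $2\pi$.}
\end{equation}

Let $k=\cro(\alpha)$. There are fewer than $k$ disc faces. Indeed, consider a connected component of the graph $\alpha$ with $k'\ge1$ crossings and $f'$ adjacent disc faces. A neighbourhood of it, together with these faces, is a subsurface of Euler characteristic $f'-k'$. This subsurface carries two elements of $\pi_1\Sigma$ with crossing axes, so $f'-k'<0$.

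Now regard the angles as $k$ real variables, one per crossing, subject to $\varphi(\bar\sigma)=\pi-\varphi(\sigma)$. Condition~\eqref{eq:face} defines an open convex set $\Omega\subset\R^k$ that meets $(0,\pi)^k$. It is defined by fewer than $k$ affine inequalities, so it contains a line. Hence $\Omega$ meets the boundary of the cube $[0,\pi]^k$ and, being open, it meets the interior of a facet. We obtain a solution of~\eqref{eq:face} with $\varphi(\sigma)=0$ for one smoothing $\sigma$, and with all angles at the other crossings in $(0,\pi)$.

We claim that $\alpha_\sigma$ is taut. In the universal cover, a bounded face $F$ of $\alpha_\sigma$ is a union of lifts of disc faces of $\alpha$, joined across lifts of $\sigma$. Each junction removes two exterior angles equal to $\pi$, and the rounded corners have exterior angle $0$. So the exterior angles of $F$ add up to more than $2\pi\chi(F)$. Summing over faces and using Euler's formula, the exterior angles of any embedded disc bounded by the lift of $\alpha_\sigma$ add up to more than $2\pi$. Such a disc therefore has at least three corners.

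It follows that the lift of $\alpha_\sigma$ consists of embedded lines, any two of which cross at most once. Two lines that cross cannot share an endpoint at infinity, since they would then be invariant under a common translation and would cross infinitely often. Their endpoints are therefore linked, and no homotopy removes their crossing.
\end{proof}

\begin{proposition}\label{prop:three}
Let $c$ be a one-sided simple curve. Then $3c$ has a taut representative with three crossings and no taut smoothing.
\end{proposition}

\begin{proof}
Three generic lines cut $\R P^2$ into four triangles, each with a corner at each of the three crossings. Remove a disc from one triangle, and identify what remains with a neighbourhood of $c$. The resulting diagram is taut, because any two of its components have odd intersection number. Each smoothing rounds corners of two different triangles. At least one of these is still a triangle face, and it becomes a bigon face.
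\end{proof}

\section{Finding chains of taut smoothings}\label{sec:chains}

From now on $\Sigma$ is oriented again.

\begin{definition}
A \emph{certificate} on a set $S$ of smoothings of $D$ is a non-negative combination $h$ of $S$-lenses such that $v(h)\ge0$ and $v(h)\ne0$. It is \emph{positive} if $v(h)$ is positive on every element of $S$.
\end{definition}

\begin{proposition}\label{prop:cert}
If a diagram $D$, taut or not, is stuck over $\beta$, then there is a positive certificate on $S(D)$.
\end{proposition}

\begin{proof}
We use induction on the size of the $\beta$-sets. Size one is Lemma~\ref{lem:base}, so assume that the size is at least two. It suffices to find a positive certificate on each connected component $S$ of $S(D)$.

For $\sigma\in S$, the diagram $D_\sigma$ is stuck over $\beta$, and $S(D_\sigma)$ is the set of neighbours of $\sigma$. By induction there is a positive certificate $h_\sigma$ on $S(D_\sigma)$. Its lenses are also $S$-lenses of $D$, and viewing them in this way changes their vectors only by multiples of $e_\sigma$. Let $V$ be the square matrix, indexed by $S$, whose rows are the resulting vectors $v(h_\sigma)$. For $\sigma\neq\tau$ we have
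\[
V_{\sigma\tau}>0\ \text{ if $\sigma$ and $\tau$ are adjacent},\qquad V_{\sigma\tau}=0\ \text{ otherwise}.
\]
We know nothing about the diagonal entries.

If $h$ is a certificate on $S$ whose vector is positive at $\sigma$, then for large $M$ the combination $Mh+h_\sigma$ is a certificate whose vector is also positive at all neighbours of $\sigma$. So any certificate on $S$ can be improved to a positive one. \emph{Assume, for a contradiction, that there is no certificate on $S$.}

Then the cone spanned by the rows of $V$ meets the non-negative orthant only at $0$. Separating this cone from the standard simplex gives a vector $x\in\R^S$ with all entries positive and $Vx\le0$.

\begin{claim}\label{clm:max}
If $y\in\R^S$ has a negative entry and $Vy\le0$, then $y$ is a negative multiple of $x$ and $Vy=0$. In particular, $\dim\ker V\le1$.
\end{claim}

\begin{proof}
Let $s>0$ be least such that $u=y+sx\ge0$. Then $Vu\le0$, and $u$ has a zero entry. If $u_\sigma=0$, then $\sum_{\tau\ne\sigma}V_{\sigma\tau}u_\tau\le0$, so $u$ vanishes at every neighbour of $\sigma$. As $S$ is connected, $u=0$. Finally $Vy+sVx=0$ and both terms are non-positive, so $Vy=0$.
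\end{proof}

Let $X$ be the set of crossings at which the elements of $S$ lie. Form a graph $G$ as follows. Take one circle for each component of $D$ that passes through $X$. For each $p\in X$, add an edge from the point over $p$ on the first strand to the point over $p$ on the second. Collapsing these edges gives a map $G\to\Sigma$. The boundary of an $S$-lens changes strands only at $X$, so it is a closed path in $G$. Its coefficient on the edge at $p$ is $n_p$.

\begin{claim}
The graph $G$ is connected.
\end{claim}

\begin{proof}
Otherwise there are adjacent $\sigma,\tau\in S$ lying in different components of $G$. Keep only those lenses of $h_\sigma$ whose boundaries lie in the component of $\tau$. Their total vector is the part of $v(h_\sigma)$ supported in that component. It is non-negative, and it is positive at $\tau$, so these lenses form a certificate.
\end{proof}

Let $H$ be the image of $\pi_1G$ in $\pi_1\Sigma$.

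\begin{claim}\label{clm:cyclic}
The group $H$ is trivial or cyclic.
\end{claim}

\begin{proof}
Otherwise $H$ is free of rank at least two, or is the group of a closed orientable surface of genus at least two. So $b=\dim H_1(H;\R)\ge2$. Since $\chi(G)=-|X|$, the kernel $K$ of the surjection $H_1(G;\R)\to H_1(H;\R)$ has dimension $|X|+1-b$. It contains the boundary of every $S$-lens.

Consider the map $n=(n_p)\colon H_1(G;\R)\to\R^X$. The odd functions $y$ supported over $X$ that satisfy $y(z)=0$ for all $z\in K$ form a space of dimension
\[
|X|-\dim n(K)=b-1+\dim(K\cap\ker n).
\]
By Lemma~\ref{lem:linear}, restriction to $S$ embeds this space in $\ker V$. Claim~\ref{clm:max} now shows that $b=2$, that $K\cap\ker n=0$, and that $V$ is singular.

Choose a row vector $\lambda\ne0$ with $\lambda V=0$. For each $\tau$,
\[
|\lambda_\tau|\,|V_{\tau\tau}|\le\sum_{\sigma\ne\tau}|\lambda_\sigma|V_{\sigma\tau}.
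\]
Hence $h=\sum_\sigma|\lambda_\sigma|h_\sigma$ satisfies $v(h)\ge0$. As $h$ is not a certificate, $v(h)=0$. By Lemma~\ref{lem:linear} we get $n(\partial h)=0$. So $\partial h\in K\cap\ker n$, and $\partial h$ is the zero cycle in $G$.

Lift $G$, and with it the lenses of $h$, to the cover $\Sigma_H$ of $\Sigma$ corresponding to $H$. The weighted number of times that these lenses cover a point is non-negative and not identically zero. It does not jump across any edge, since $\partial h=0$. So it is a positive constant. It has compact support in the interior of $\Sigma_H$, so $\Sigma_H$ is closed. But then $b\ge4$, a contradiction.
\end{proof}

Thus $G$ lifts to the annular cover $A$ of some primitive curve $c$. Its circles give a connected diagram $E$ in $A$. Each crossing of $E$ is a crossing of $D$, every point of $X$ arises in this way, and every $S$-lens lifts to a lens of $E$.

Fix a $\beta$-set $Q_0\subset S$, and let $\gamma=[E_{Q_0}]$, a multicurve in $A$. If $[E_Q]=\gamma$ then $[D_Q]=\beta$, and so $|Q|\le|Q_0|$. By Lemma~\ref{lem:sets}(1), it follows that $Q_0$ is a $\gamma$-set of $E$, and that every $\gamma$-set of $E$ is a $\beta$-set of $D$. Write $S(E)$ for the union of the $\gamma$-sets. Lemma~\ref{lem:sets}(4) gives
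\begin{equation}\label{eq:inS}
S(E)\subset S\quad\text{if $E$ is not taut in $A$.}
\end{equation}

\begin{claim}\label{clm:braid}
The diagram $E$ is a closed braid.
\end{claim}

\begin{proof}
Choose an embedded arc $\delta$ joining the two ends of $A$, in general position, and meeting $E$ as few times as possible. Cut $A$ along $\delta$.

Suppose that in the resulting disc some strand crosses itself or two strands cross twice. Proposition~\ref{prop:steinitz} gives a monogon face or a bigon, and shows that $E$ is not taut. The smoothings that open the corners of the bigon are not bad for any move at a triangle inside it. By Lemma~\ref{lem:sets}(2) and (3), they lie in $S(E)$. In the case of a monogon face, so do both smoothings at its vertex. By~\eqref{eq:inS}, the monogon or bigon projects to an $S$-lens with $R=\emptyset$. This is a certificate, contrary to our assumption.

Since $E$ is connected and has crossings, the strands are therefore simple arcs that pairwise cross at most once. Suppose that one of them has both ends on the same copy of $\delta$. Every strand crossing it has an end between those two ends. So pushing $\delta$ across it removes at least two intersections with $E$, which is impossible. Hence all the strands run from one copy of $\delta$ to the other, and they form a wiring diagram.
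\end{proof}

Let $w$ be the number of strands of $E$, and let $k_j$ be the number of crossings at level $j$, for $1\le j<w$. As $E$ is connected, every $k_j\ge1$.

\begin{claim}\label{clm:levels}
Some level has at least two crossings, and all horizontal smoothings at such levels belong to $S$.
\end{claim}

\begin{proof}
Write $\gamma=c^{m_1}\cup\dots\cup c^{m_r}$ with all $m_j\ge1$. Counting intersections with $\delta$ gives $w=m_1+\dots+m_r+2d$ for some $d\ge0$. Divide the positions of the braid into consecutive blocks of sizes $m_1,\dots,m_r$, followed by $d$ blocks of size two. Keep one crossing at each level inside a block, and smooth all other crossings horizontally. Then smooth vertically the crossing in each of the last $d$ blocks, which makes that block contractible. The result has class $\gamma$ and $\sum(m_j-1)$ crossings. So these smoothings form a $\gamma$-set $Q$ of $E$, which is also a $\beta$-set of $D$.

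If $d>0$, undo one vertical smoothing. We obtain a resolution of $D$ of class $\beta\cup c^2$ with $i(\beta)+1$ crossings. If $d=0$ and $r\ge2$, undo a smoothing between the first two blocks. We obtain a resolution with $i(\beta)+1$ crossings in which $c^{m_1}\cup c^{m_2}$ has become $c^{m_1+m_2}$. By~\eqref{eq:i} both resolutions are taut, which is impossible because $D$ is stuck.

So $\gamma=c^w$. Since $Q_0$ is non-empty, $E$ has more than $w-1$ crossings, and some $k_j\ge2$. We were free to choose the crossing kept at each level, so all horizontal smoothings at such a level lie in $S(E)$. A taut braid on $w$ strands has at most $w-1$ crossings, so $E$ is not taut, and~\eqref{eq:inS} applies.
\end{proof}

We can now reach a contradiction. The braid $E$ has $k_j$ disc faces at level $j$, so it has as many disc faces as crossings. The linear map $y\mapsto(y(\partial F))_F$, from odd functions on the smoothings of $E$ to functions on its disc faces, is therefore either surjective or not injective. In either case there are an odd $y\ne0$ and an $\varepsilon\in\{0,1\}$ such that
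\[
y(\partial F)=-\varepsilon\quad\text{for every disc face }F.
\]
The boundary of a lens of $E$ is a non-zero, non-negative combination of the cycles $\partial F$. By Lemma~\ref{lem:linear}, the restriction of $y$ to $S$ satisfies $Vy=0$ if $\varepsilon=0$, while every entry of $Vy$ is negative if $\varepsilon=1$.

Let $Y_j$ be the sum of $y$ over the horizontal smoothings at level $j$, and put $Y_0=Y_w=0$. Adding up the faces at level $j$ gives
\[
2Y_j-Y_{j-1}-Y_{j+1}=-\varepsilon k_j .
\]
If $\varepsilon=1$, the sequence $(Y_j)$ is strictly convex, so $Y_j<0$ for $0<j<w$. By Claim~\ref{clm:levels}, $y$ has a negative entry on $S$. Since $Vy\ne0$, this contradicts Claim~\ref{clm:max}.

If $\varepsilon=0$, then all $Y_j$ vanish. A level on which $y$ is not identically zero must then have at least two crossings, and $y$ takes both signs on its horizontal smoothings. So $y$ takes both signs on $S$, and this also contradicts Claim~\ref{clm:max}.
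\end{proof}

\begin{theorem}\label{thm:unstuck}
A taut diagram is not stuck over any multicurve.
\end{theorem}

\begin{proof}
Suppose that $\alpha$ is taut and stuck over $\beta$. By Lemma~\ref{lem:flow} there are diagrams $\alpha_n$ equivalent to $\alpha$ that converge in $C^2$ to the geodesics. By Lemma~\ref{lem:sets}(2) they are all stuck over $\beta$.

Up to orientation-preserving diffeomorphism of $\Sigma$, there are only finitely many diagrams with given numbers of crossings and components. After passing to a subsequence, all the pairs $(\alpha_n,S(\alpha_n))$ are therefore diffeomorphic. Take a positive certificate $h$ for one of them, by Proposition~\ref{prop:cert}, and transport it to the others. If $\varphi_n$ denotes the angles of $\alpha_n$, then~\eqref{eq:GB} gives a constant $M$ such that
\[
v(h)\cdot\varphi_n\le M\int_{\alpha_n}|\kappa|\,ds\longrightarrow0 .
\]
So $\varphi_n$ tends to zero on all of $S(\alpha_n)$. For large $n$, every element of $S(\alpha_n)$ must then be the horizontal smoothing at a flat crossing. Such smoothings split powers into smaller powers, and by~\eqref{eq:i} any set of them gives a taut resolution. In particular $(\alpha_n)_{Q\setminus\{\rho\}}$ is taut for every $\beta$-set $Q$ and every $\rho\in Q$, a contradiction.
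\end{proof}

\begin{theorem}\label{thm:chain}
If $\alpha$ is a taut diagram and $\beta$ is the class of a resolution of $\alpha$, then some sequence of taut smoothings turns $\alpha$ into a diagram of class $\beta$.
\end{theorem}

\begin{proof}
We use induction on $\cro(\alpha)-i(\beta)$. If this number is zero, then $\beta=[\alpha]$. Otherwise $\alpha$ has a non-empty $\beta$-set, by Lemma~\ref{lem:sets}(1). By Theorem~\ref{thm:unstuck} there are a $\beta$-set $Q$ and a $\rho\in Q$ such that $\alpha'=\alpha_{Q\setminus\{\rho\}}$ is taut. By induction, taut smoothings turn $\alpha$ into a taut diagram $\alpha''$ of class $[\alpha']$. By Lemma~\ref{lem:single}, some smoothing of $\alpha''$ has class $\beta$. It has $i(\beta)$ crossings, so it is taut.
\end{proof}

With Remark~\ref{rem:arcs}, this proves Theorem~A. The same remark carries Lemmas~\ref{lem:single} and~\ref{lem:sets}(1), and hence the next corollary, over to 1-manifolds with fixed endpoints.

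\begin{corollary}\label{cor:graded}
The relation $\beta\le\alpha$ does not depend on the taut representative of $\alpha$. It is a partial order, graded by $i$, and $\ell_g$ is monotone for every Riemannian metric $g$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:single}, the relation ``$\beta$ is the class of a taut smoothing of $\alpha$'' is independent of the representative, and it lowers $i$ by one. By Theorem~\ref{thm:chain}, $\le$ is its reflexive and transitive closure. This proves the assertions about the order.

Let $\beta\le\alpha$, and let $D$ be any diagram of class $\alpha$. By Lemma~\ref{lem:sets}(1), $D$ has a taut resolution of class $\alpha$, and hence it has a resolution of class $\beta$. So $\ell_g(\beta)$ is at most the length of $D$.
\end{proof}

\section{Inequalities that hold in every length spectrum}\label{sec:lengths}

We will use the theorem of Okamura and Seymour~\cite{OS81}. Consider a connected plane graph with pairs of terminals on its outer face, and suppose that all degrees become even when an edge is added between the terminals of each pair. Then the pairs can be joined by edge-disjoint paths, provided that no cut separates more pairs than it has edges. It is enough to check the cuts that have both sides connected.

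\begin{theorem}\label{thm:lengths}
Let $\alpha,\beta$ be multicurves with primitive components. Then $\ell_g(\beta)\le\ell_g(\alpha)$ for every $g$ if and only if there are $N\ge1$ and $C\ge0$ with the following property: for all $n\ge1$, taut smoothings and the deletion of components without crossings turn $(nN+C)\alpha$ into $nN\beta$.
\end{theorem}

\begin{proof}
If such $N$ and $C$ exist, Corollary~\ref{cor:graded} gives $nN\ell_g(\beta)\le(nN+C)\ell_g(\alpha)$. Let $n\to\infty$.

For the converse, fix a taut diagram of class $\alpha$ and view it as a graph, also called $\alpha$. A component without crossings counts as a single edge. We proceed in three steps.

\medskip
\noindent\textbf{A fractional packing.} For each family of closed non-backtracking walks in $\alpha$ that represents $\beta$, record how many times it uses each edge. Let $\mathcal L$ be the set of these vectors. It has finitely many minimal elements, so the vectors that dominate a convex combination of elements of $\mathcal L$ form a rational polyhedron, possibly empty. We claim that this polyhedron contains $\mathbf 1=(1,\dots,1)$.

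If not, there are positive edge weights $a$ and an $\eta>0$ such that $a\cdot z>a\cdot\mathbf 1+2\eta$ for all $z\in\mathcal L$. Following~\cite[Section 1]{NC01}, build a regular neighbourhood $U$ of $\alpha$ from thin flat bands of lengths $a_e$, and then enlarge the metric by a huge factor away from $\alpha$. We obtain a metric $g$ with three properties. The length of $\alpha$ is less than $a\cdot\mathbf 1+\eta$. The collapse of $U$ onto the weighted graph does not increase length. Every non-contractible closed curve not contained in $U$ is longer than $a\cdot\mathbf 1+2\eta$. Then $\ell_g(\beta)>\ell_g(\alpha)$, a contradiction.

Clear denominators and then double. We get an even $N$ and a family $\Gamma$ of closed non-backtracking walks that represents $N\beta$ and uses each edge an even number of times, at most $N$. Orient these walks.

\medskip
\noindent\textbf{Assigning lanes.} Take $W=nN+4N$ parallel copies of $\alpha$. This diagram is taut, by~\eqref{eq:i}. Each edge of $\alpha$ becomes $W$ parallel \emph{lanes}, and each crossing becomes a $W\times W$ grid. A walk on a component of $\alpha$ without crossings goes once around it, because $\beta$ is primitive. On such components we keep one lane for each of $n$ copies of each walk, and we delete the other lanes at the end.

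On every other edge, leave $2N$ lanes unused on each side and divide the rest into $n$ bundles of $N$ consecutive lanes. Give each traversal of the edge by $\Gamma$ its own position within a bundle, so that the unused positions are consecutive. For $1\le j\le n$, the $j$th copy of a walk uses its assigned position in the $j$th bundle, counted from the left of its direction of travel. No lane is used twice, and the unused lanes fall into adjacent pairs.

At each grid this prescribes a pairing of the $4W$ ends. Consecutive lanes of each copy of a walk are paired, and so are the two lanes of each unused pair.

\medskip
\noindent\textbf{Crossing a grid.} We apply the Okamura--Seymour theorem to a grid together with its $4W$ pendant edges. The parity condition holds. The cuts to be checked correspond to arcs with both endpoints on the boundary of the square.

If the endpoints lie on the same side or on adjacent sides, the arc crosses at least as many edges as there are ends between them, and the cut condition holds. Otherwise we may suppose that they lie on the left and right sides, at heights that differ by $d$ lanes. The arc then crosses at least $W+d$ edges. Moving an endpoint past one lane changes the number of separated pairs by at most one. So it suffices to show that a horizontal line separates at most $W$ pairs.

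Suppose that $j$ bundles lie entirely above the line. Consider the $n$ copies of one passage of $\Gamma$ through the crossing. If the passage joins the top to the left or right, at most $n-j$ copies are separated. If it joins the bottom to the left or right, at most $j+1$ are. If it joins the top to the bottom, all $n$ are, and $n\le(n-j)+(j+1)$. If it joins the left to the right, each copy stays in its own bundle, so at most one is separated. At most $N$ passages use any given side, and at most two pairs of unused lanes are separated. The total is at most
\[
(n-j)N+(j+1)N+N+2=(n+2)N+2\le W .
\]

So the pairing is realised by edge-disjoint paths. Smooth each crossing of the grid at which a path turns, in the way that follows the turn. The unused edges of the grid form contractible curves, and so do the unused pairs of lanes. We have found a resolution of $W\alpha$ whose class is $nN\beta$ together with the components to be deleted. By Theorem~\ref{thm:chain}, this class is reached by taut smoothings. This proves the theorem, with $C=4N$.
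\end{proof}

\section{Further directions}\label{sec:further}

The spare lanes in the last proof absorb a rounding error. We do not know whether they are needed.

\begin{question}
Can one take $C=0$ in Theorem~C, for a suitable $N$?
\end{question}

In a disc the smoothing order is shellable~\cite{HK21}. On a general surface its intervals need not be Eulerian. For example, if $c$ is simple, the interval from $3c$ to $c^3$ is a chain with three elements.

\begin{question}
What is the homotopy type of the open interval $(\beta,\alpha)$ when each of $\alpha$ and $\beta$ has primitive, pairwise non-homotopic components?
\end{question}

The example in Proposition~\ref{prop:three} depends on a one-sided curve being repeated.

\begin{question}
Let $\Sigma$ be non-orientable, and let $\alpha$ be as in Theorem~\ref{thm:nonor}. Is every proper resolution of $\alpha$ homotopic to a resolution of some taut smoothing of $\alpha$?
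\end{question}

\begin{thebibliography}{MGT26}

\bibitem[ALT15]{ALT15} J. Alman, C. Lian and B. Tran, \emph{Circular planar electrical networks: posets and positivity}, J. Combin. Theory Ser. A 132 (2015), 58--101.

\bibitem[Ang91]{Ang91} S. Angenent, \emph{Parabolic equations for curves on surfaces. II. Intersections, blow-up and generalized solutions}, Ann. of Math. 133 (1991), 171--215.

\bibitem[ANC24]{ANC24} M. Arenas and M. Neumann-Coto, \emph{Taut smoothings of arcs and curves}, arXiv:2402.06623.

\bibitem[BB05]{BB05} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem[CCE19]{CCE19} H.-C. Chang, M. Cossarini and J. Erickson, \emph{Lower bounds for electrical reduction on surfaces}, Proc. SoCG 2019; arXiv:1707.04683.

\bibitem[CIM98]{CIM98} E. B. Curtis, D. Ingerman and J. A. Morrow, \emph{Circular planar graphs and resistor networks}, Linear Algebra Appl. 283 (1998), 115--150.

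\bibitem[dGS97]{dGS97} M. de Graaf and A. Schrijver, \emph{Making curves minimally crossing by Reidemeister moves}, J. Combin. Theory Ser. B 70 (1997), 134--156.

\bibitem[Gra89]{Gra89} M. A. Grayson, \emph{Shortening embedded curves}, Ann. of Math. 129 (1989), 71--111.

\bibitem[HS94]{HS94} J. Hass and P. Scott, \emph{Shortening curves on surfaces}, Topology 33 (1994), 25--43.

\bibitem[HS99]{HS99} J. Hass and P. Scott, \emph{Configurations of curves and geodesics on surfaces}, Geom. Topol. Monogr. 2 (1999), 201--213.

\bibitem[HK21]{HK21} P. Hersh and R. Kenyon, \emph{Shellability of face posets of electrical networks and the CW poset property}, Adv. in Appl. Math. 127 (2021); arXiv:1803.06217.

\bibitem[Ken12]{Ken12} R. Kenyon, \emph{The Laplacian on planar graphs and graphs on surfaces}, Current Developments in Mathematics 2011; arXiv:1203.1256.

\bibitem[Lam18]{Lam18} T. Lam, \emph{Electroid varieties and a compactification of the space of electrical networks}, Adv. Math. 338 (2018), 549--600.

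\bibitem[MGT21]{MGT21} D. Mart\'inez-Granado and D. P. Thurston, \emph{From curves to currents}, Forum Math. Sigma 9 (2021); arXiv:2004.01550.

\bibitem[MGT26]{MGT26} D. Mart\'inez-Granado and D. P. Thurston, \emph{Lengths as intersections on surfaces}, arXiv:2605.04031.

\bibitem[NC01]{NC01} M. Neumann-Coto, \emph{A characterization of shortest geodesics on surfaces}, Algebr. Geom. Topol. 1 (2001), 349--368.

\bibitem[OS81]{OS81} H. Okamura and P. D. Seymour, \emph{Multicommodity flows in planar graphs}, J. Combin. Theory Ser. B 31 (1981), 75--81.

\bibitem[Par23]{Par23} H. Parlier, \emph{Smoothing curves carefully}, arXiv:2308.10271.

\bibitem[Riv94]{Riv94} I. Rivin, \emph{Euclidean structures on simplicial surfaces and hyperbolic volume}, Ann. of Math. 139 (1994), 553--580.

\bibitem[Sch91]{Sch91} A. Schrijver, \emph{Decomposition of graphs on surfaces and a homotopic circulation theorem}, J. Combin. Theory Ser. B 51 (1991), 161--210.

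\end{thebibliography}

\end{document}
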